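\documentclass{appolb}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}

\title{Transverse densities of the pion at all distances \\ from the phases of its gravitational form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
General arguments have so far fixed the signs of the trace-anomaly density and of the pressure in the pion only at very low and very high transverse coordinate $b$. We obtain results valid at all $b$ from the phases of the form factors. Our hypothesis is that the time-like phases, reduced by $\pi$ for each zero, are non-negative. The densities of $\Theta^{++}$ and $J^+$ are then strictly positive, decreasing, and completely monotone in $b^2$, and the trace density is positive beyond $1$~fm. If the scalar form factor has only its chiral zero and its phase crosses $\pi$ once, the trace density has exactly one node, however often its spectral density changes sign. With the measured low-energy $\pi\pi$ phase shifts and the lattice slopes, and provided that no further zeros lie at low energy, we also prove that $D(-Q^2)<-A(-Q^2)/3$ for all $Q^2$, where the constant is optimal, and that the normal and shear forces are positive at every distance. Polyakov's local stability criterion thus follows for the pion, both on the light front and in the Breit frame. The hypotheses cover the meson dominance model used earlier for these densities, but are not derived from QCD.
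\end{abstract}

\section{Retrospect \label{sec:ret}}

Polyakov's interpretation of the $D$ term~\cite{PW} as a map of the forces inside a hadron~\cite{Pol} led to a conjecture about signs: the normal force should point outward at every distance from the center~\cite{PPS,PS,LMT}. Hadronic models usually obey this criterion, and give a positive shear force as well. It is not, however, a law of stability. The hydrogen atom violates it, and Freese has recently shown that equally stable systems can have $D$ terms of either sign~\cite{Freese}. The signs found in a given hadron therefore call for a dynamical explanation. For the pion we trace them to attraction in the crossed channel.

\section{Stress-energy-momentum tensor in the pion \label{sec:sem}}

\subsection{Introduction and scope}

The gravitational form factors (GFFs) of the pion are constrained at low momenta by chiral symmetry~\cite{DL}, at intermediate momenta by lattice QCD~\cite{MIT}, and at high momenta by perturbative QCD (pQCD)~\cite{TMY}, now available at next-to-leading order~\cite{NLO}. They have been described with meson dominance~\cite{BRfit} and with coupled-channel dispersion relations~\cite{DGL,Cao}.

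The work closest to ours is that of Broniowski and Ruiz Arriola~\cite{BR}, reviewed in~\cite{Seis}. They showed that the transverse density of $\Theta^{++}$ is non-negative, which also follows from the averaged null energy condition~\cite{FLPW,HKT,DN}. From the limits $b\to0$ and $b\to\infty$ they deduced that the trace density and the pressure must change sign. These limits do not tell how many nodes there are, nor whether the normal and shear forces keep their signs in between. To our knowledge, such questions have been answered only within particular models or fits, see e.g.~\cite{BR,BLFQ,VQCD}.

The obstacle is that the sum rules force the spectral densities to change sign~\cite{BR}, in a region where they are poorly known. We avoid it by working with the logarithm of a form factor, whose spectral density is the phase. Under the hypotheses of Sec.~\ref{sec:hyp} we obtain three results:
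\begin{enumerate}
\item The charge and momentum densities are positive superpositions of Gaussians, hence completely monotone in $b^2$ (Sec.~\ref{sec:pos}).
\item The trace density has exactly one node, and it lies below $1$~fm (Secs.~\ref{sec:large}--\ref{sec:node}).
\item The normal and shear forces are positive at all distances (Sec.~\ref{sec:press}).
\end{enumerate}
A bound on the weight of the negative part of the trace density, which needs none of these hypotheses, is given in Sec.~\ref{sec:dens}.

The mathematical tools come from probability theory. Laplace transforms with a non-negative phase form Bondesson's class~\cite{Bond}. Log-concavity in this class was studied by Yamazato~\cite{Yam}, and level-crossing conditions on the phase by Kwa\'snicki and Simon~\cite{Kwa,KS}. Gaussian superpositions go back to Schoenberg~\cite{Sch}, and complete monotonicity in field theory is discussed in~\cite{HR}. What we add is the application to the pion densities, the treatment of complex zeros, and the estimate of Sec.~\ref{sec:D}.

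\subsection{Form factors and their limits}

With $P=\tfrac12(p+p')$, $q=p'-p$, and $t=q^2=-Q^2$, the GFFs are defined by
\begin{equation}
\langle\pi(p')|\Theta^{\mu\nu}(0)|\pi(p)\rangle=2P^\mu P^\nu A(t)+\tfrac12(q^\mu q^\nu-g^{\mu\nu}t)D(t).
\end{equation}
The form factors of definite spin are $A$ ($2^{++}$) and the trace $\Theta$ ($0^{++}$)~\cite{Raman}. In terms of them
\begin{equation}
D=-\frac{2}{3t}\left[\Theta-\left(2m_\pi^2-\tfrac12t\right)A\right]. \label{eq:Drel}
\end{equation}
We denote the charge form factor by $F$ and the threshold by $s_0=4m_\pi^2$. At the origin $F(0)=A(0)=1$ and $\Theta(0)=2m_\pi^2$. At $Q^2\to\infty$ one has~\cite{TMY,NLO,BR}
\begin{equation}
F,\,A\propto+\frac{\alpha(Q^2)}{Q^2},\qquad \Theta\propto-\alpha(Q^2)^2,\qquad \frac DA\to-\frac13. \label{eq:pqcd}
\end{equation}
Thus $\Theta$ has a space-like zero. Let $t=-\kappa$ be the one nearest to the origin; at leading chiral order $\kappa=2m_\pi^2$. We factor it out,
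\begin{equation}
\Theta(t)=c\,(\kappa+t)\,G(t),\qquad c=\frac{2m_\pi^2}{\kappa}, \label{eq:G}
\end{equation}
so that $G$, like $F$ and $A$, equals 1 at the origin and falls off as $1/Q^2$ up to logarithms.

For $Q^2\le2~{\rm GeV}^2$ and $m_\pi=0.14$~GeV, the lattice data~\cite{MIT} are represented by~\cite{BRfit,BR}
\begin{equation}
\Theta(t)=2m_\pi^2+\frac{t\,m_\sigma^2}{m_\sigma^2-t},\qquad A(t)=\frac{m_{f_2}^2}{m_{f_2}^2-t}, \label{eq:fit}
\end{equation}
with $m_\sigma=0.63(6)$~GeV and $m_{f_2}=1.27(4)$~GeV. From this fit we shall need only one value of $\Theta$ and the two numbers
\begin{equation}
c=1-\frac{2m_\pi^2}{m_\sigma^2}=0.90(2),\qquad A'(0)=0.62(4)~{\rm GeV}^{-2}. \label{eq:num}
\end{equation}

\subsection{Transverse densities \label{sec:dens}}

For any form factor $f$, the transverse density is
\begin{equation}
f(b)=\int\frac{d^2q_\perp}{(2\pi)^2}\,e^{-iq_\perp\cdot b}f(-q_\perp^2).
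\end{equation}
In particular $\Theta^{++}(b)=P^+A(b)$ and $\Theta^\mu_\mu(b)=\Theta(b)/2P^+$. The stress tensor is
\begin{equation}
\Theta^{ij}(b)=\frac{\delta^{ij}\nabla^2-\partial^i\partial^j}{4P^+}D(b)=\delta^{ij}p(b)+\left(\frac{b^ib^j}{b^2}-\frac{\delta^{ij}}2\right)s(b).
\end{equation}
The pressure $p$, the normal force $p_r=p+s/2$, and the shear force $s$ are therefore
\begin{equation}
2P^+p=\frac14\nabla^2D(b),\quad 2P^+p_r=\frac{\partial D(b)}{\partial b^2},\quad 2P^+s=-2b^2\frac{\partial^2D(b)}{\partial(b^2)^2}. \label{eq:forces}
\end{equation}
We use the following results of~\cite{BR}: $\Theta(b)$ is integrable and tends to $-\infty$ at $b\to0$, while $p(b)$ is positive at low $b$ and negative at high $b$.

Integrability alone shows that the sign change of $\Theta(b)$ is a large effect. Let $W_-$ be the integral of $|\Theta(b)|$ over the region where $\Theta(b)<0$. The positive part then has the weight $2m_\pi^2+W_-$. Since $\Theta(-Q^2)=\int d^2b\,J_0(Qb)\Theta(b)$ and $-j\le J_0\le1$ with $j=0.403$, we have $\Theta(-Q^2)\ge-j(2m_\pi^2+W_-)-W_-$. Hence, for every $Q^2$,
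\begin{equation}
W_-\ge\frac{-\Theta(-Q^2)-2jm_\pi^2}{1+j}. \label{eq:W}
\end{equation}
At $Q^2=2~{\rm GeV}^2$, Eq.~(\ref{eq:fit}) gives $0.20(4)~{\rm GeV}^2$ for the right-hand side. This is about five times the net integral $2m_\pi^2$.

\section{Dispersion relations for the phases \label{sec:phase}}

\subsection{General properties and hypotheses \label{sec:hyp}}

Let $f$ stand for $F$, $A$, or $G$. We make the usual assumptions that $f$ has a finite number of zeros $t_j=u_j+iv_j$ (real or in conjugate pairs) and a bounded phase $\varphi_f$ on the cut, and that it has the Omn\`es representation~\cite{Omnes}
\begin{equation}
f(t)=\prod_j\left(1-\frac t{t_j}\right)\exp\left[\frac t\pi\int_{s_0}^\infty ds\,\frac{\varphi_f(s)}{s(s-t)}\right]. \label{eq:omnes}
\end{equation}
We set $\varphi_f=0$ below threshold. Let $N_f(s)$ be the number of zeros with $u_j\le s$, counted with multiplicity, and define the {\em reduced phase}
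\begin{equation}
\psi_f(s)=\frac{\varphi_f(s)}\pi-N_f(s).
\end{equation}
Our main hypothesis is
\begin{description}
\item[(H1)] $\psi_f(s)\ge0$ for all real $s$.
\end{description}
It implies $u_j\ge s_0$. Without zeros, it says only that the phase never becomes negative. To count nodes we need the stronger hypothesis
\begin{description}
\item[(H2)] $f$ has no zeros, and there is an $s_1>s_0$ such that $0\le\psi_f\le1$ for $s<s_1$ and $\psi_f\ge1$ for $s>s_1$.
\end{description}
Neither hypothesis requires a monotonic phase or limits its maximum. Even under (H2), the spectral density $|f|\sin\varphi_f$ can change sign any number of times.

\subsection{Elastic region and asymptotics}

In the elastic region, which as in~\cite{BR} we extend to the $K\bar K$ threshold, Watson's theorem identifies $\varphi_F$, $\varphi_A$, and $\varphi_G$ with the $\pi\pi$ phase shifts $\delta^1_1$, $\delta^0_2$, and $\delta^0_0$. All three are positive~\cite{CGL,GKPRY}. At the other end, Eqs.~(\ref{eq:pqcd}) and (\ref{eq:omnes}) show that the limit of $\psi_f$ at $s\to\infty$, if it exists, equals 1 whatever the number of zeros. What (H1) excludes is thus a zero that is not compensated by the phase, or a backward motion of the phase which undoes all the preceding resonances.

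The absence of zeros is a common assumption for $F$~\cite{Leut}. With it, the phase reconstructed from the $e^+e^-$ data rises through the $\rho$ resonance and ends slightly above $\pi$~\cite{RS}. We know of no comparable determination for the GFFs.

\subsection{Auxiliary facts \label{sec:facts}}

We call a function of $Q^2$ {\em completely monotone} if it equals $\int\mu(d\tau)e^{-\tau Q^2}$ for a non-negative measure $\mu$ on $[0,\infty)$. Sums and products of such functions are completely monotone. If $\mu$ is a probability measure with transform $f$, then $(1-f)/Q^2$ is the transform of its tail $T_f(\tau)=\mu((\tau,\infty))$. We also use three standard results.
\begin{description}
\item[(a)] If $\nu\ge0$ and $\int d\tau\min(1,\tau)\nu(\tau)<\infty$, then
\[
\exp\left[-\int_0^\infty d\tau\,(1-e^{-\tau Q^2})\nu(\tau)\right]=\int\mu(d\tau)\,e^{-\tau Q^2}
\]
for a probability measure $\mu$. The identity extends to negative $Q^2$ as long as the integral in the exponent converges~\cite{Feller,Sato}.
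\item[(b)] A measure is {\em unimodal} if it has a density that is non-decreasing up to some point and non-increasing afterwards, with possibly an atom at that point. Weak limits of unimodal probability measures are unimodal. The convolution of a log-concave density with a unimodal measure is unimodal, and the convolution of two log-concave densities is log-concave~\cite{Ibr,DJ}.
\item[(c)] An analytic function $n(t)$ that maps the upper half-plane into itself has the form
\[
n(t)=n_0\exp\int_{-\infty}^\infty ds\,\xi(s)\left[\frac1{s-t}-\frac s{1+s^2}\right],
\]
with $n_0>0$ and $\xi=\pi^{-1}\arg n(s+i0)\in[0,1]$. If it is also real and analytic outside a bounded interval, including at infinity, it equals $n(\infty)+\int\sigma(ds)/(s-t)$ with $\sigma\ge0$ supported in that interval~\cite{AD}.
\end{description}

\subsection{Spectral densities with one sign change \label{sec:one}}

The hypotheses hold automatically for the sign pattern used in the modeling of~\cite{BR}. Let $f$ be one of $F$, $A$, $-D$, or $\Theta$, obeying the unsubtracted dispersion relation, with ${\rm Im}\,f\ge0$ below some $s_1$ and ${\rm Im}\,f\le0$ above it. Then $n(t)=(s_1-t)f(t)$ satisfies
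\begin{equation}
{\rm Im}\,n(t)=\frac{{\rm Im}\,t}\pi\int_{s_0}^\infty ds\,\frac{(s_1-s)\,{\rm Im}\,f(s)}{|s-t|^2}.
\end{equation}
So (c) applies, and $n$ increases on $(-\infty,s_0)$. For $F$, $A$, and $-D$, Eq.~(\ref{eq:pqcd}) makes $n$ positive at $t\to-\infty$, hence on this whole interval. For $\Theta$ it has a single zero there, and the part $\xi=1$ on $(-\infty,-\kappa)$ produces the factor $\kappa+t$ of Eq.~(\ref{eq:G}). In either case the remaining function, normalized to 1 at the origin, has no zeros and has $\psi=\xi+\theta(s-s_1)$ on the cut. This is (H2).

The two-resonance model of~\cite{BR}, including its chiral and pQCD terms, is of this type.

\section{Transverse densities from phases \label{sec:trden}}

\subsection{Positivity and monotonicity \label{sec:pos}}

We first show that {\em under (H1), $f(b)$ is a positive superposition of Gaussians}. We insert into the logarithm of Eq.~(\ref{eq:omnes}) the identities
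\begin{align}
\frac{Q^2}{s(s+Q^2)}&=\int_0^\infty d\tau\,(1-e^{-\tau Q^2})\,e^{-s\tau},\nonumber\\
\ln\left(1+\frac{Q^2}{t_j}\right)&=\int_0^\infty\frac{d\tau}\tau\,(1-e^{-\tau Q^2})\,e^{-t_j\tau},
\end{align}
and use $\int ds\,N_f(s)e^{-s\tau}=\sum_je^{-u_j\tau}/\tau$. The result is
\begin{align}
\ln f(-Q^2)&=-\int_0^\infty d\tau\,(1-e^{-\tau Q^2})\,\nu_f(\tau),\label{eq:lk}\\
\nu_f(\tau)&=\int_{s_0}^\infty ds\,\psi_f(s)e^{-s\tau}+\sum_je^{-u_j\tau}\,\frac{1-\cos v_j\tau}\tau. \label{eq:nu}
\end{align}
Both terms in $\nu_f$ are non-negative. Moreover, $\tau\nu_f$ is bounded and decays exponentially. By (a), $f$ is the transform of a probability measure $\mu_f$, which has no atom at $\tau=0$ because $f(-Q^2)\to0$.

Differentiating Eq.~(\ref{eq:lk}) with respect to $Q^2$ gives the convolution equation $\tau\mu_f=(\tau\nu_f)*\mu_f$. Its right-hand side is a bounded function, so $\mu_f$ has a density with $\tau\mu_f(\tau)$ bounded. The right-hand side is then the convolution of a bounded and an integrable function, so this density is continuous for $\tau>0$. We arrive at
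\begin{equation}
f(b)=\int_0^\infty d\tau\,\mu_f(\tau)\,g_\tau(b),\qquad g_\tau(b)=\frac{e^{-b^2/4\tau}}{4\pi\tau}. \label{eq:mix}
\end{equation}
Each derivative $-\partial/\partial b^2$ brings down a factor $1/4\tau$, and therefore
\begin{equation}
\left(-\frac\partial{\partial b^2}\right)^nf(b)>0\qquad\text{for all } b>0,\ \ n=0,1,2,\dots \label{eq:cm}
\end{equation}

For $A(b)$ the case $n=0$ is the strict form of the known positivity, and the higher $n$ are new. In particular, the distribution of $P^+$ can have no dip at the center and no rings. For $F(b)$ even $n=0$ adds something. The light-front argument of~\cite{BR} retains the $u$ and $\bar d$ partons of $\pi^+$, whereas Eq.~(\ref{eq:cm}) also covers the sea partons of opposite charge.

\subsection{The trace density at high $b$ \label{sec:large}}

Let $G$ satisfy (H1). From Eq.~(\ref{eq:G}) we have $\Theta(b)=c(\kappa+\nabla^2)G(b)$. Using $\nabla^2g_\tau=\partial_\tau g_\tau=(b^2/4\tau^2-1/\tau)g_\tau$ and completing the square, we get
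\begin{equation}
\Theta(b)=c\int_0^\infty d\tau\,\mu_G(\tau)g_\tau(b)\left[\kappa-\frac1{b^2}+\left(\frac b{2\tau}-\frac1b\right)^2\right]. \label{eq:thb}
\end{equation}
Thus $\Theta(b)>c(\kappa-b^{-2})G(b)$, and
\begin{equation}
\Theta(b)>0\quad\text{for all}\quad b\ge\frac1{\sqrt\kappa}=\frac{\sqrt c}{\sqrt2\,m_\pi}\simeq0.95~{\rm fm}. \label{eq:bmax}
\end{equation}

\subsection{Unimodality \label{sec:uni}}

Next we show that {\em under (H2), $\mu_f$ is unimodal}. The log-concavity step is a statement of Yamazato's type~\cite{Yam}, for which we give a direct proof.

Suppose first that $\psi_f$ is $\theta(s-s_1)$ plus a finite sum of indicator functions of bounded intervals. The intervals below $s_1$ are disjoint, while those above $s_1$ may overlap. The step function contributes the factor $s_1/(s_1+Q^2)$ to $f$, and an interval $(\alpha,\beta)$ contributes
\begin{equation}
\frac\alpha\beta\,\frac{\beta+Q^2}{\alpha+Q^2},\quad\text{the transform of}\quad\frac\alpha\beta\left[\delta(\tau)+(\beta-\alpha)e^{-\alpha\tau}\right]. \label{eq:factor}
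\end{equation}
The product of the factors from below $s_1$ has interlacing poles and zeros, hence non-negative residues. Its measure is an atom at $\tau=0$ plus a decreasing density, and so is unimodal. By (b), it suffices to show that the remaining factors give a log-concave density.

We use induction. Let $U(\tau)$ be a smooth positive density on $(0,\infty)$ whose logarithmic derivative $y=U'/U$ satisfies
\begin{equation}
y'\le0,\qquad y\ge-s_1. \label{eq:ind}
\end{equation}
This holds for the initial density $s_1e^{-s_1\tau}$. A factor (\ref{eq:factor}) with $\alpha\ge s_1$ turns $U$ into a multiple of $\tilde U=U+\gamma V$, where $\gamma=\beta-\alpha>0$ and $V=e^{-\alpha\tau}*U$. By (b), $V$ is log-concave, so $z=V'/V$ has $z'\le0$. The equation $V'+\alpha V=U$ gives $z+\alpha=U/V>0$ and
\begin{equation}
z'=(z+\alpha)(y-z).
\end{equation}
Hence $z\ge y$. Substituting $U''=(y^2+y')U$ and $V''=(z^2+z')V$, we find
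\begin{equation}
\tilde U'^2-\tilde U\tilde U''=-y'U^2-\gamma^2z'V^2+\gamma UV\left[-y'+(z-y)(y+\alpha)\right].
\end{equation}
Every term is non-negative, since $y+\alpha\ge\alpha-s_1\ge0$. Also, $\tilde U'/\tilde U$ lies between $y$ and $z$, so it is at least $-s_1$. Thus $\tilde U$ again satisfies (\ref{eq:ind}).

For a general $\psi_f$ obeying (H2), choose an integer $k\ge\sup\psi_f$ and divide $(s_0,s_1)$ and $(s_1,R)$ into cells of length at most $\epsilon$. In each cell below $s_1$, replace $\psi_f$ by the indicator of a subinterval, keeping the integral over the cell. In each cell above $s_1$, do the same with $\psi_f-1$, using $k$ times an indicator. Beyond $R$, put $\psi_f=1$. As $\epsilon\to0$ and $R\to\infty$, the exponent in Eq.~(\ref{eq:omnes}) converges for every $Q^2\ge0$, so the measures converge weakly to $\mu_f$. By (b), the limit is unimodal.

\subsection{The node of $\Theta(b)$ \label{sec:node}}

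We now show that {\em if $f$ satisfies (H2) and $\kappa\ge0$, then $(\kappa+\nabla^2)f(b)$ has at most one zero at $b>0$, and this zero is simple}.

Let $h(\tau)=e^{-\kappa\tau}\mu_f(\tau)$. Its normalized transform $f(-Q^2-\kappa)/f(-\kappa)$ has the form (\ref{eq:omnes}) with the shifted phase $\varphi_f(s-\kappa)$, which again obeys (H2). By Sec.~\ref{sec:uni}, the continuous function $h$ is non-decreasing up to some $\tau_*\ge0$ and non-increasing afterwards. Integration by parts gives
\begin{equation}
(\kappa+\nabla^2)f(b)=\int_0^\infty d\tau\,h\,\partial_\tau\!\left(e^{\kappa\tau}g_\tau\right)=-\int_0^\infty e^{\kappa\tau}g_\tau(b)\,dh(\tau), \label{eq:parts}
\end{equation}
where the boundary terms $\mu_fg_\tau$ vanish because $\tau\mu_f$ is bounded. If $\tau_*=0$, this is positive for all $b$. If $\tau_*>0$, then
\begin{equation}
\frac\partial{\partial b^2}\left[e^{b^2/4\tau_*}(\kappa+\nabla^2)f(b)\right]=\frac{e^{b^2/4\tau_*}}4\int_0^\infty e^{\kappa\tau}g_\tau(b)\left(\frac1\tau-\frac1{\tau_*}\right)dh(\tau).
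\end{equation}
The last two factors have the same sign on each side of $\tau_*$, and $h$ is continuous and not constant. The derivative is therefore strictly positive, which proves the claim.

We apply this to $f=G$. Since $\Theta(b)$ is negative near the origin~\cite{BR} and obeys Eq.~(\ref{eq:bmax}), we conclude that {\em if $G$ satisfies (H2), the trace density has exactly one node $b_0$}:
\begin{equation}
\Theta(b)<0\ \text{ for } b<b_0,\qquad\Theta(b)>0\ \text{ for } b>b_0,\qquad b_0<\frac1{\sqrt\kappa}. \label{eq:node}
\end{equation}
The classical variation-diminishing argument~\cite{Karlin} bounds the number of nodes only by the number of sign changes of ${\rm Im}\,\Theta(s)$. Equation~(\ref{eq:node}) does not depend on that number.

\subsection{Two examples}

The bound on $b_0$ lies well above the model value $0.2$~fm of~\cite{BR}, but it cannot be lowered using (H2) alone. The functions $G=(1+Q^2/2n\kappa)^{-n}$ obey (H2) and tend to $e^{-Q^2/2\kappa}$ as $n\to\infty$. In this limit Eq.~(\ref{eq:thb}) gives $\Theta(b)\propto(\kappa b^2-1)g_{1/2\kappa}(b)$, with the node at $1/\sqrt\kappa$.

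Uniqueness of the node does not follow from (H1) alone. Take
\begin{equation}
G=\left[\frac\alpha\beta\,\frac{\beta+Q^2}{\alpha+Q^2}\right]^2\left[\frac{M^2}{M^2+Q^2}\right]^2,\qquad\gamma=\beta-\alpha>2(\kappa+\alpha),
\end{equation}
whose phase rises to $2\pi$, returns to zero, and rises again. Let $M\to\infty$. At fixed $b$, the density $\Theta(b)$ tends to a positive multiple of
\[
[2(\kappa+\alpha)-\gamma]K_0(b\sqrt\alpha)+\frac{\gamma(\kappa+\alpha)}{2\sqrt\alpha}\,bK_1(b\sqrt\alpha).
\]
At fixed $x=Mb$, the ratio $\Theta(b)/M^4$ tends to a positive multiple of $xK_1(x)-2K_0(x)$. Each limit goes from negative to positive values, so for large $M$ there are at least three nodes.

\section{Transverse pressure \label{sec:press}}

\subsection{~~$D$ \label{sec:D}}

Combining Eqs.~(\ref{eq:Drel}) and (\ref{eq:G}), we have at $t=-Q^2$
\begin{equation}
-3D-A=s_0\left[\frac G\kappa+\frac{A-G}{Q^2}\right]. \label{eq:DA}
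\end{equation}
The first term is completely monotone under (H1). The second is a difference between two channels whose phases are unknown at high energy. We show that low-energy information suffices to control it.

Let $A$ and $G$ satisfy (H1). Choose $s_*>s_0$ and a function $\chi$ on $[s_0,s_*]$, with a non-zero integral, such that
\begin{equation}
0\le\chi\le1,\qquad\psi_G-\psi_A\ge\chi\quad\text{on }[s_0,s_*]. \label{eq:chi}
\end{equation}
Assume that the zeros of $A$, if any, have $u_j\ge\tfrac32s_*$, and define
\begin{equation}
\chi_k=\int_{s_0}^{s_*}ds\,s^k\chi(s),\qquad\rho=\chi_0\,e^{-\chi_{-1}},\qquad\lambda=\frac{\chi_1}{\chi_0}-\frac{\chi_0}2.
\end{equation}
We claim that {\em $-D-A/3$ is completely monotone and non-zero whenever}
\begin{equation}
\rho\left(\frac1\kappa+\frac1\lambda\right)\ge\exp\left[\frac{\lambda s_*}{s_*-\lambda}\,A'(0)\right]. \label{eq:cond}
\end{equation}

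First we remove the unknown part of the scalar channel. Let $C$ and $X$ be the functions of the form (\ref{eq:omnes}) without zeros, with the phases $\pi\psi_A$ and $\pi\chi$ on $[s_0,s_*]$ and zero above. Define $Y$ and $Z$ by
\begin{equation}
A=CY,\qquad G=CXZ.
\end{equation}
By Eqs.~(\ref{eq:nu}) and (\ref{eq:chi}), all four factors have the form (\ref{eq:lk}) with $\nu\ge0$, so they are transforms of probability measures. Now
\begin{align}
\frac G\kappa+\frac{A-G}{Q^2}&=C\left[Z\,H+Y\,\frac{1-Z}{Q^2}\right],\nonumber\\
H&=\frac X\kappa+\frac{1-X}{Q^2}-\frac{1-Y}{Q^2}. \label{eq:H}
\end{align}
It is therefore enough to show that $H$ is completely monotone and non-zero.

Second, we bound the measure of $X$ from below. Since $0\le\chi\le1$, the argument of $X(t)$ in the upper half-plane lies in $(0,\pi)$. By (c),
\begin{equation}
X(-Q^2)=e^{-\chi_{-1}}\exp\int_{s_0}^{s_*}\frac{ds\,\chi(s)}{s+Q^2}=e^{-\chi_{-1}}+\int\frac{\sigma(ds)}{s+Q^2},
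\end{equation}
with $\sigma\ge0$ supported in $[s_0,s_*]$. Comparing the terms of order $1/Q^2$ and $1/Q^4$ gives $\int\sigma(ds)=\rho$ and $\int s\,\sigma(ds)=\rho\lambda$. In particular $\lambda\ge s_0$, while $\lambda<s_*$ follows from its definition. Apart from a positive atom at $\tau=0$, the measure of $X$ has the density $\mu_X(\tau)=\int\sigma(ds)e^{-s\tau}$. Jensen's inequality yields
\begin{equation}
\mu_X(\tau)\ge\rho\,e^{-\lambda\tau},\qquad T_X(\tau)\ge\frac\rho\lambda\,e^{-\lambda\tau}. \label{eq:Xb}
\end{equation}

Third, we bound the tail of $Y$ from above. From Eq.~(\ref{eq:nu}), for $0\le t<s_*$,
\begin{equation}
\frac{d\ln Y}{dt}=\int_{s_*}^\infty ds\,\frac{\psi_A(s)}{(s-t)^2}+\sum_j\frac{v_j^2}{(u_j-t)\left[(u_j-t)^2+v_j^2\right]}.
\end{equation}
Relative to its value at $t=0$, the integral grows at most by the factor $(1-t/s_*)^{-2}$. Each term of the sum grows at most by
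\begin{equation}
\left(1-\frac t{u_j}\right)^{-3}\le\left(1-\frac{2t}{3s_*}\right)^{-3}\le\left(1-\frac t{s_*}\right)^{-2},
\end{equation}
where the last step is Bernoulli's inequality. Furthermore, $Y'(0)=A'(0)-C'(0)\le A'(0)$. Integrating over $t$ from 0 to $\lambda$ and using (a), we obtain
\begin{equation}
T_Y(\tau)\le e^{-\lambda\tau}\!\int\mu_Y(d\tau')e^{\lambda\tau'}=e^{-\lambda\tau}Y(\lambda)\le e^{-\lambda\tau}\exp\left[\frac{\lambda s_*A'(0)}{s_*-\lambda}\right]. \label{eq:Yb}
\end{equation}

The function $H$ is the transform of a positive atom plus the density $\mu_X/\kappa+T_X-T_Y$. By Eqs.~(\ref{eq:Xb}), (\ref{eq:Yb}), and (\ref{eq:cond}), this density is non-negative. This proves the claim.

\subsection{The condition vs the data \label{sec:data}}

We take $s_*=12s_0=(0.97~{\rm GeV})^2$, just below the $K\bar K$ threshold, and assume that $A$ and $G$ have no zeros with ${\rm Re}\,t<\tfrac32s_*\simeq1.4~{\rm GeV}^2$. On $[s_0,s_*]$ we then have $\pi(\psi_G-\psi_A)=\delta^0_0-\delta^0_2$. We choose
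\begin{equation}
\chi(s)=\frac12\,\frac{s-s_0}{s_*-s_0}.
\end{equation}
Condition (\ref{eq:chi}) requires $\delta^0_0-\delta^0_2$ to stay above a straight line in $s$ which rises from $0$ to $90^\circ$. At $\sqrt s=0.5$, $0.8$, $0.9$, and $0.97$~GeV the line gives $18^\circ$, $59^\circ$, $76^\circ$, and $90^\circ$. The measured differences~\cite{CGL,GKPRY} lie above it throughout, being roughly $35^\circ$, $80^\circ$, $90^\circ$, and over $100^\circ$ at these points.

For this $\chi$,
\begin{equation}
\chi_0=\frac{11}4s_0,\quad\chi_{-1}=\frac{11-\ln12}{22},\quad\lambda=\frac{167}{24}s_0,\quad\rho=1.867\,s_0.
\end{equation}
Since $s_0/\kappa=2c$, condition (\ref{eq:cond}) holds whenever
\begin{equation}
3.73\,c+0.26\ge\exp\left[1.30~{\rm GeV}^2\,A'(0)\right].
\end{equation}
This is true in the whole region
\begin{equation}
c\ge0.7,\qquad A'(0)\le0.8~{\rm GeV}^{-2},
\end{equation}
at whose corner the two sides are $2.87$ and $2.83$. The values (\ref{eq:num}) lie well inside it, and give $3.6$ against $2.2$.

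\subsection{Normal and shear forces \label{sec:forces}}

Under the conditions of Sec.~\ref{sec:D} we may write $-D(-Q^2)=\int w(d\tau)e^{-\tau Q^2}$, where $w-\mu_A/3$ is a non-zero, non-negative measure. It has no atom at $\tau=0$, since $D\to0$ at large $Q^2$. The first consequence is
\begin{equation}
D(-Q^2)<-\tfrac13A(-Q^2)<0\qquad\text{for all } Q^2\ge0. \label{eq:third}
\end{equation}
By Eq.~(\ref{eq:pqcd}), the constant $1/3$ cannot be increased.

Inserting $D(b)=-\int w(d\tau)g_\tau(b)$ into Eq.~(\ref{eq:forces}), we find for all $b>0$
\begin{align}
2P^+p_r(b)&=\frac14\int\frac{w(d\tau)}\tau\,g_\tau(b)>-\frac13\,\frac{\partial A(b)}{\partial b^2}>0,\label{eq:pr}\\
2P^+s(b)&=\frac{b^2}8\int\frac{w(d\tau)}{\tau^2}\,g_\tau(b)>\frac{2b^2}3\,\frac{\partial^2A(b)}{\partial(b^2)^2}>0. \label{eq:s}
\end{align}
Thus {\em the local stability criterion holds at every distance}, with lower bounds on both forces given by the momentum density.

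The same signs hold for the three-dimensional Breit-frame distributions~\cite{PS}, in which $D$ is divided by $2E=\sqrt{s_0+Q^2}$. The factor
\begin{equation}
\frac1{2E}=\int_0^\infty\frac{d\tau}{\sqrt{\pi\tau}}\,e^{-(s_0+Q^2)\tau}
\end{equation}
is completely monotone, so $-D/2E$ is the transform of a measure $\tilde w\ge0$. With $g^{(3)}_\tau(r)=(4\pi\tau)^{-3/2}e^{-r^2/4\tau}$, the same differentiation gives
\begin{equation}
p+\tfrac23s=\frac12\int\frac{\tilde w(d\tau)}\tau\,g^{(3)}_\tau(r)>0,\qquad s=\frac{r^2}8\int\frac{\tilde w(d\tau)}{\tau^2}\,g^{(3)}_\tau(r)>0.
\end{equation}

For the transverse pressure itself, Gauss's theorem and Eq.~(\ref{eq:pr}) give
\begin{equation}
\int_{b'>b}d^2b'\,p(b')=-\pi b^2p_r(b)<0. \label{eq:out}
\end{equation}
The net pressure is therefore negative outside every circle, and not only asymptotically. If $D/D(0)$ itself obeys (H2), as in the situation of Sec.~\ref{sec:one}, then Sec.~\ref{sec:node} with $\kappa=0$ and the limits found in~\cite{BR} show that $p(b)$ has exactly one node. We have not derived this last property from hypotheses on $A$ and $G$ alone.

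\section{Conclusions \label{sec:cls}}

\begin{table}[tb]
\caption{General properties of the pion densities. ``Low energy'' denotes the conditions of Sec.~\ref{sec:data} on the phase shifts, slopes, and zeros. \label{tab:sum}}
\begin{center}
{\small
\begin{tabular}{llll}
quantity & Ref.~\cite{BR} & this work & input \\ \hline
$F(b)$, $A(b)$ & positive & completely monotone, (\ref{eq:cm}) & (H1) \\
$\Theta(b)$ & changes sign & large negative weight, (\ref{eq:W}) & lattice fit \\
 & $+$ at high $b$ & $+$ for $b\ge0.95$~fm, (\ref{eq:bmax}) & (H1) \\
 & & exactly one node, (\ref{eq:node}) & (H2) \\
$D(-Q^2)$ & & below $-A/3$, (\ref{eq:third}) & (H1), low energy \\
$p_r(b)$, $s(b)$ & & $+$ for all $b$, (\ref{eq:pr}), (\ref{eq:s}) & (H1), low energy \\
$p(b)$ & $-$ at high $b$ & net $-$ beyond any $b$, (\ref{eq:out}) & (H1), low energy
\end{tabular}
}
\end{center}
\end{table}

We have extended the known limiting signs of the pion's transverse densities to statements valid at all distances, which are collected in Table~\ref{tab:sum}. A non-negative phase makes the density of a form factor a positive superposition of Gaussians, however its spectral density oscillates. The chiral zero of $\Theta$ acts on such a superposition as the operator $\kappa+\nabla^2$, and produces a single node when the phase crosses $\pi$ once. The normal and shear forces are positive because both crossed channels are attractive, with the scalar one sufficiently dominant at low energy. No comparison of the two channels above the $K\bar K$ threshold is needed.

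Except for Eq.~(\ref{eq:W}), these results are conditional. Hypotheses (H1) and (H2) agree with the elastic data and with pQCD, and they hold in the model of~\cite{BR}, but we have not proved them in the inelastic region. They can be tested with space-like data. By Eq.~(\ref{eq:lk}), (H1) requires $-d\ln f/dQ^2$ to be completely monotone for $f=F$, $A$, and $G$, and together with the low-energy input it requires Eq.~(\ref{eq:third}). A violation on the lattice would signal a zero or a negative phase in the corresponding form factor.

\end{document}
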